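\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rg}{\mathcal{R}_G}
\newcommand{\sq}[1]{\llbracket #1\rrbracket}

\title{The Capacity Region of the Gaussian Cognitive Interference Channel with a Negative Cross Gain, Except at Low Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region is determined for Gaussian interference channels in which one transmitter knows both messages, the primary receiver experiences strong interference, and the two cross gains have opposite signs. The result holds for every cognitive power if the primary power exceeds an explicit threshold, for every primary power if the cognitive power is large enough, and for all powers if the product of the cross gains is at least $-1/46$. In the remaining low-power cases it holds for cognitive rates above $2.8$ bits per real dimension. The optimal scheme is dirty-paper coding with a coefficient that in general differs from Costa's. The converse uses a fictitious receiver for which this coefficient is Costa's. For every non-degraded channel with complex gains, the same scheme is shown to be optimal above a cognitive rate that does not depend on the powers.
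\end{abstract}

\section{Introduction and Related Work}

In the cognitive interference channel \cite{DMT}, two pairs share a medium and the cognitive transmitter also knows the message of the primary pair. The Gaussian model is
\begin{equation}\label{ch}
Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2,
\end{equation}
where user $1$ is cognitive. Its capacity region is known for $|b|\le1$ \cite{WVA,JV}. For $|b|>1$, Mari\'c, Goldsmith, Kramer and Shamai \cite{MGKS} gave an inner bound based on binning and cooperation, and an outer bound. They asked for cases in which their scheme achieves capacity.

The outer bound of \cite{MGKS} is tight in very strong interference \cite{MYK}, in the ``primary decodes cognitive'' regime \cite{RTD1,RTD2}, and in a combination of the two \cite{RKG}. Bounds obtained from the broadcast channel settle further cases with $a=0$ \cite{RTD2,JMGSC,VV}. For all parameters, capacity is known to within one bit per complex dimension \cite{RTD2}.

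The work closest to ours is that of Rini, Tuninetti and Devroye \cite{RTD1}. They studied a special case of the scheme of \cite{MGKS} and found that moving the dirty-paper coefficient away from Costa's value \cite{Costa} enlarges its rate region. They also showed that the resulting points cannot meet the outer bound of \cite{MGKS}. This left open whether such points are optimal.

We prove that they are optimal for channels with $a<0$ and $b>1$, except possibly at low power. The sign matters, because the transmitters cooperate and $ab$ is unchanged by sign changes at the terminals. Theorem~\ref{neg} gives the entire capacity region, for every cognitive power $P_1$, whenever the primary power satisfies
\[
P_2\ge \frac{b^2-1}{1+2|ab|+a^2}.
\]
It also gives the entire region for each smaller $P_2$ when $P_1$ is large, and for all powers when $ab\ge-1/46$. Theorem~\ref{cplx} treats complex gains. It confines the unknown part of the boundary to a strip $R_1\le R_0(a,b)$, uniformly in the powers. We do not determine the capacity region in all cases, and Section~\ref{concl} lists what remains.

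The next section outlines the converse. Section~\ref{inner} describes the scheme and its optimal parameters, Section~\ref{outer} presents the outer bound, and Section~\ref{cap} gives the capacity results.

\section{Overview of the Converse Strategy}

Binning against $X_2$ gives user $1$ the rate $I(U;Y_1)-I(U;X_2)$. The second term is the right penalty when the interference is memoryless. Here the interference is a codeword, and a codebook with structure can be cheaper to bin against \cite{MGKS,LMCGS}. A converse must exclude a gain of this kind.

We use the independence of the cognitive message $W_1$ and the primary codeword at a fictitious receiver $G$, chosen so that the optimal dirty-paper coefficient is Costa's coefficient for $G$. The elementary bound
\[
I(W_1;Y_G^n)\le I(X_1^n;Y_G^n|X_2^n)
\]
is then tight for the scheme. It remains to compare $G$ with receiver $1$. We do so through a few intermediate receivers, using the monotonicity of estimation errors. Three cases arise.
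\begin{enumerate}
\item The coefficient is Costa's. Then $G$ is receiver $1$, and we recover the bound of \cite{MGKS}.
\item The coefficient lies between zero and Costa's value. Then $G$ is receiver $1$ with extra noise.
\item The coefficient lies elsewhere, as happens for negative and complex gains. Then $G$ and receiver $1$ are not comparable. If the boundary is steep, we enhance receiver $1$ until it dominates $G$. If the slope is close to $-1$, this loses too much. We then degrade receiver $1$, enhance the result, and pay for the enhancement through one more receiver. The cost of this detour does not grow with the powers.
\end{enumerate}

Fictitious receivers in converses follow the approach of Gohari and Nair \cite{GN}, and enhancement is due to Weingarten, Steinberg and Shamai \cite{WSS}. We use the relation between mutual information and minimum mean-square error (MMSE) \cite{GSV,PV,RPD}. The monotonicity that we need is a form of the matrix single-crossing property \cite{BPPS,RPD}, and we include a proof.

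\section{Channel Model}

In \eqref{ch}, the signals are complex, $Z_1$ and $Z_2$ are $\mathcal{CN}(0,1)$, and $a\in\mathbb C$. The phase of $b$ can be absorbed, so we take $b>1$. We assume throughout that the channel is not degraded, that is,
\[
c:=1-ab\ne0 .
\]
The messages $W_1,W_2$ are independent and uniform. The encoders are $X_1^n=f_1(W_1,W_2)$ and $X_2^n=f_2(W_2)$, with $E\|X_j^n\|^2\le nP_j$ and $P_j>0$. Receiver $j$ decodes $W_j$. The capacity region $\Cc$ is the closure of the set of rate pairs achievable with vanishing average error probability. Logarithms are natural unless bits are mentioned.

For real $a$, the complex channel amounts to two uses of the real-valued channel with the same gains, powers and unit noise variance. Our results therefore apply to the real-valued channel with all rates halved.

Let $X=(X_1,X_2)^T$, and define the row vectors
\[
t=(1,a),\qquad s=(b,1),\qquad e=(0,1).
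\]
For a second-moment matrix $S$ of $X$, put
\[
\sigma_1=1+tSt^*,\quad \sigma_2=1+sSs^*,\quad P'=S_{11}-|S_{12}|^2/S_{22}.
\]

\section{Achievable Rate Region}\label{inner}

Let $X=uU+k\Xi$, where $U,\Xi$ are independent $\mathcal{CN}(0,1)$ variables and $u,k\in\mathbb C^2$ satisfy $|u_j|^2+|k_j|^2=P_j$ and $k_2\ne0$. The cognitive encoder bins $U$ against $X_2$. Receiver $1$ decodes $U$, and receiver $2$ decodes $U$ and $X_2$. Put $K=kk^*$, $Q=uu^*$, $S=K+Q$ and
\begin{equation}\label{rates}
\begin{aligned}
r&=\log\frac{\sigma_1K_{22}}{(1+tKt^*)P_2},\\
\Sigma_A&=\log\frac{\sigma_1(1+sKs^*)}{1+tKt^*},\qquad \Sigma_B=\log\sigma_2 .
\end{aligned}
\end{equation}
Thus $r=I(U;Y_1)-I(U;X_2)$, $\Sigma_A-r=I(X_2;Y_2,U)$ and $\Sigma_B=I(X;Y_2)$. The following is Theorem~1 of \cite{MGKS} with $U_{1a}$, $X_{2a}$ and time sharing removed, as evaluated in \cite{RTD1}.

\begin{theorem}[\cite{MGKS,RTD1}]\label{ach}
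Let $\Rg$ be the closure of the union, over $u$ and $k$, of the nonnegative pairs satisfying
\[
R_1\le r,\qquad R_2\le\Sigma_A-r,\qquad R_1+R_2\le\Sigma_B .
\]
Then $\Rg\subseteq\Cc$.
\end{theorem}

\subsection{The Optimal Parameters}

Fix $R$ with $0<R<\log(1+P_1)$, and consider
\begin{equation}\label{prog}
\Sigma(R)=\max\{\min(\Sigma_A,\Sigma_B):\ r\ge R\}.
\end{equation}
Here \eqref{rates} is evaluated over all $K,Q\succeq0$ for which $S=K+Q$ has diagonal $(P_1,P_2)$. We will see that higher rank is not needed.

Suppose that $K=kk^*$ and $Q=uu^*$, where $u,k$ are linearly independent and $r>0$. Choose the phase of $k$ so that $tk\ge0$, and write $X=x_uu'+x_kk$ with $u'=u\sqrt{1+|tk|^2}/(tu)$. We call $(x_u,x_k)$ the \emph{normal coordinates}. In them,
\[
K=\diag(0,1),\quad S=\diag(T,1),\quad T=\frac{|tu|^2}{1+|tk|^2}.
\]
Up to phases, the rows $t/\sqrt{1+|tk|^2}$, $e/k_2$ and $s/\sqrt{1+|sk|^2}$ become
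\[
\mathsf t=(1,\theta_1),\qquad \mathsf e=(\theta_0,1),\qquad \mathsf s=(z,\rho),
\]
with $\theta_1,\rho\in[0,1)$ and $\theta_0,z\in\mathbb C$. We have
\begin{equation}\label{rT}
r=\log\frac{1+T}{1+T|\theta_0|^2},\qquad
\Sigma_B-\Sigma_A=\log\frac{1+T|z|^2}{1+T}.
\end{equation}
Costa's coefficient corresponds to $\theta_0=\theta_1$, and the absence of binning to $\theta_0=0$. Put
\[
y=\rho z,\qquad d=\theta_1-\theta_0,\qquad \delta=\rho-\theta_1z .
\]
Since $c\neq0$, the rows $\mathsf t$ and $\mathsf s$ are linearly independent, so $\delta\ne0$.

\begin{lemma}\label{kkt}
Problem \eqref{prog} has a maximizer of the above form with $r=R$. There are weights $\lambda_1>0$ and $\lambda_2,\lambda_3\ge0$ with the following properties, where $\Lambda=\lambda_1+\lambda_2$.
\begin{enumerate}
\item[(a)] $\lambda_2\Sigma_A+\lambda_3\Sigma_B=(\lambda_2+\lambda_3)\Sigma(R)$.
\item[(b)] $\lambda_1\theta_0+\lambda_2y=\Lambda\theta_1$.
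\item[(c)] $\alpha:=\lambda_1+\lambda_2\rho^2-\Lambda\theta_1^2\ge\lambda_1|1-\theta_0\theta_1|^2$.
\item[(d)] The form $D=\alpha|x_k|^2+\Lambda|tX|^2/\sigma_1+\lambda_3|sX|^2/\sigma_2$ is diagonal in $(X_1,X_2)$.
\item[(e)] If $\lambda_2>0$ and $\ell:=\lambda_1/\lambda_2$, then $1\le|z|^2\le1+\ell$. If also $\lambda_3>0$, then $|z|=1$.
\item[(f)] If $a<0$, then $u$ and $k$ can be taken real, and $k_1k_2>0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

In particular, $(R,\Sigma(R)-R)\in\Rg$. When $\lambda_2>0$, part (b) says that $y-\theta_1=\ell d$.

\section{Outer Bounds}\label{outer}

Fix the maximizer and the weights of Lemma~\ref{kkt}, and use normal coordinates. We write a Hermitian matrix as $B=[B_{uu},B_{ku},B_{kk}]$. Gaussian receivers will be indexed by the convex set
\[
\mathcal A=\{A\succeq0:\ A_{kk}<1\}.
\]
The two actual receivers are
\[
A_1=\mathsf t^*\mathsf t=[1,\theta_1,\theta_1^2],\qquad
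A_2=\mathsf s^*\mathsf s=[|z|^2,y,\rho^2].
\]
Call $A_*,\tilde A,A_G\in\mathcal A$ an \emph{admissible triple} if, for some $\kappa\ge0$,
\[
A_*\preceq A_1,\quad \tilde A=A_*+[0,0,\kappa],\quad A_G\preceq\tilde A,
\]
and $(A_G)_{ku}=\theta_0$. For a function $f$ on $\mathcal A$, put
\begin{align*}
\Delta[f]={}&\lambda_2\{f(A_2)-f(A_1)\}\\
&-\lambda_1\{f(A_1)-f(A_*)+f(\tilde A)-f(A_G)\}.
\end{align*}
Let $\mathcal F$ be the class of $C^1$ functions $F$ on $\mathcal A$ whose gradient $\Psi$, defined by $dF=\tr(\Psi\,dA)$, satisfies
\begin{equation}\label{class}
A\preceq A'\ \Rightarrow\ \Psi(A')\preceq\Psi(A),\qquad \Psi_{uu}\ge0\ge\Psi_{kk}.
\end{equation}
A \emph{certificate} is an admissible triple such that $\Delta[F]\le0$ for all $F\in\mathcal F$.

\begin{theorem}\label{ob}
If a certificate exists, then every $(R_1,R_2)\in\Cc$ satisfies
\begin{multline}\label{line}
\lambda_1R_1+(\lambda_2+\lambda_3)(R_1+R_2)\\
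\le\lambda_1R+(\lambda_2+\lambda_3)\Sigma(R).
\end{multline}
Moreover, $(R,R_2)\in\Cc$ if and only if $(R,R_2)\in\Rg$.
\end{theorem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The next lemma supplies certificates. For $\lambda_2>0$ and $C>2$, consider the condition
\begin{equation}
\rho\,(1+\ell-|z|^2)\ \ge\ C\ell\,|\theta_0z|. \tag{$\mathrm M_C$}
\end{equation}

\begin{lemma}\label{cert}
A certificate exists if $\lambda_2=0$. If $\lambda_2>0$, one exists in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ne0$ and $\rho^2\ge h(h+\ell|d|)$, where $h=|\theta_0|+|d|$;
\item[(b)] $(\mathrm M_C)$ holds for some $C>2$ with $\ell\ge4/(C-2)$;
\item[(c)] $(\mathrm M_{46})$ holds.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\begin{remark}
Part (c) places no lower bound on $\ell$. This is needed at large $P_1$, where the boundary has slope close to $-1$ and $\ell$ can be arbitrarily small.
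\end{remark}

\section{Capacity of the Gaussian Channel}\label{cap}

We can now state the main result.

\begin{theorem}[negative cross gain]\label{neg}
Let $a<0$ and $b>1$. Then $\Cc=\Rg$ if any one of the following holds:
\begin{enumerate}
\item[(i)] $P_2\ge\dfrac{b^2-1}{1+2|ab|+a^2}$;
\item[(ii)] $P_1\ge a^2P_2+47\Big(1+\dfrac{b^2}{4c^2P_2}\Big)$;
\item[(iii)] $ab\ge-1/46$.
\end{enumerate}
For all powers, $\Cc$ and $\Rg$ agree on the set
\begin{equation}\label{negthr}
R_1>\log\frac{47|ab|}{1+|ab|}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

For fixed gains, conditions (i) and (ii) can both fail only if $P_2$ and $P_1P_2$ are both below explicit constants. The threshold in \eqref{negthr} is always less than $2.8$ bits per real dimension.

\begin{remark}
By \cite{RTD1,RKG}, the point of the outer bound of \cite{MGKS} that corresponds to $S$ is achievable if $\sigma_1\ge\sigma_2$ or
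\begin{equation}\label{pdc}
|c|^2P_2(1+P')\ge(b^2-1)\sigma_1 .
\end{equation}
The latter is the condition that $\Sigma_A\ge\Sigma_B$ for Costa's coefficient, which gives $r=\log(1+P')$. As an example, let $a=-1/2$ and $b=2$. Both tests fail near $R_1=0$ whenever $P_1\ge3P_2$. Theorem~\ref{neg} gives the entire region for every $P_1$ once $P_2\ge12/13$.
\end{remark}

\begin{remark}\label{low}
Some condition on the powers is necessary when $a<-1$. Let $P_1=P_2=P\to0$ and $R_1=\log(1+P)$. In $\Rg$, this rate forces a diagonal $S$ and Costa's coefficient, so that $R_2\le P+O(P^2)$. If both receivers decode both messages \cite{MYK}, then $R_2=\min(a^2,b^2)P+O(P^2)$ is achievable.
\end{remark}

The same certificates apply to arbitrary gains.

\begin{theorem}[complex gains]\label{cplx}
Let $a\in\mathbb C$, $b>1$ and $ab\ne1$. For all $P_1$ and $P_2$, the regions $\Cc$ and $\Rg$ agree on the set
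\[
R_1>R_0:=\log\max\Big\{\frac{2300\,b^2}{b^2-1},\ \frac{50\,|ab|}{|1-ab|}\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix E.
\end{IEEEproof}

\begin{remark}
Fix $a$, $b$ and $P_2$, and let $P_1\to\infty$. The two earlier tests then cover only rates $R_1\ge\log P_1-O(1)$, a bounded part of the boundary. Theorem~\ref{cplx} covers all but a bounded part.
\end{remark}

\section{Conclusions and Future Work}\label{concl}

We have shown that a special case of the scheme of \cite{MGKS} achieves the capacity region for negative cross gains, outside an explicit set of low powers. For all non-degraded complex gains it is optimal above a rate that does not depend on the powers. In these cases, neither a structured primary codebook nor rate splitting enlarges the region.

Two ranges remain open. The first consists of rates below \eqref{negthr} when $a<0$ and (i)--(iii) all fail. The second consists of rates below $R_0$ for other gains. Our constants are not optimized. Remark~\ref{low} shows, however, that better constants cannot close the first range, since receiver $1$ must sometimes decode at least part of the primary message. A converse that is tight for such partial decoding would be a natural next step.

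\section*{Appendix A: Proof of Lemma~\ref{kkt}}

The feasible set is compact. It is nonempty, since Costa's coefficient with diagonal $S$ gives $r=\log(1+P_1)$. Take a maximizer. If $a$ is real, the quantities \eqref{rates} do not depend on $\operatorname{Im}K_{12}$, so we may assume that $\det K=0$.

Let $(U,X)$ be jointly Gaussian with $\operatorname{Cov}(X)=S$ and $\operatorname{Cov}(X|U)=K$. Then
\[
0<r=I(U;Y_1)-I(U;X_2)\le\log(1+P').
\]
Hence $S\succ0$, $K_{22}>0$ and $tQt^*>0$.

By the Fritz John conditions, there are $\lambda_1,\lambda_2,\lambda_3\ge0$, not all zero, such that (a) holds and $\lambda_1(r-R)=0$. Moreover, our point maximizes the linearization of $\lambda_1r+\lambda_2\Sigma_A+\lambda_3\Sigma_B$ over all $K,Q\succeq0$ whose sum has the prescribed diagonal. This set contains a point with $K,Q\succ0$. Semidefinite duality therefore gives a diagonal matrix $D$ and matrices $M_Q,M_K\succeq0$ with $M_QQ=M_KK=0$ and
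\begin{align}
D&=M_Q+\Lambda\,t^*t/\sigma_1+\lambda_3\,s^*s/\sigma_2,\label{k1}\\
M_Q-M_K&=\frac{\lambda_1e^*e}{K_{22}}+\frac{\lambda_2s^*s}{1+sKs^*}-\frac{\Lambda t^*t}{1+tKt^*}.\label{k2}
\end{align}

If $\Lambda=0$, then $M_Q=M_K$ annihilates $S$ and so vanishes. Then \eqref{k1} is not diagonal. Hence $\Lambda>0$. The right side of \eqref{k2} is positive on the vector $(-a,1)^T$, so $M_Q\neq0$ and $Q$ has rank one.

Next, \eqref{k1} and \eqref{k2} give $(M_K)_{21}=\gamma\bar a-\beta b$, where $\beta\ge0$ and
\[
\gamma=\Lambda\big((1+tKt^*)^{-1}-\sigma_1^{-1}\big)>0 .
\]
If $a$ is not real, then $M_K\ne0$. Thus $K$ has rank one in all cases, and $u,k$ are independent because $S\succ0$. If $a<0$, then $M_Q$ and $M_K$ are real and $(M_K)_{21}<0$. This proves (f).

In normal coordinates, $M_Q=\diag(0,\alpha)$ and $M_K=\diag(m,0)$ with $\alpha>0$ and $m\ge0$. Then \eqref{k1} is (d), and \eqref{k2} becomes
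\[
\diag(-m,\alpha)=\lambda_1\mathsf e^*\mathsf e+\lambda_2\mathsf s^*\mathsf s-\Lambda\mathsf t^*\mathsf t .
\]
Its entries give (b), the formula for $\alpha$, and
\[
m=\Lambda-\lambda_1|\theta_0|^2-\lambda_2|z|^2\ge0 .
\]
Evaluating it on $(-\theta_1,1)^T$ gives the inequality in (c).

If $\lambda_2>0$, then $\Sigma_A\le\Sigma_B$, with equality if also $\lambda_3>0$. Together with \eqref{rT} and $m\ge0$, this proves (e). Finally, if $\lambda_1=0$, then (e) and (b) give $|z|=1$ and $\rho=\theta_1$. This implies $\alpha=0$, a contradiction. Hence $\lambda_1>0$ and $r=R$. \hfill$\blacksquare$

\section*{Appendix B: Proof of Theorem~\ref{ob}}

We use normal coordinates, so that $K=\diag(0,1)$. In this appendix, $S^\circ=\diag(T,1)$ is the matrix of the maximizer, and $S=\frac1n\sum_iE[X_iX_i^*]$ is that of a given code. By appending one constant symbol, we may assume that the code meets both power constraints with equality.

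\emph{Receivers.} For $\Gamma\succeq0$, let $Y_\Gamma=\Gamma X+N_\Gamma$, with memoryless noise $N_\Gamma\sim\mathcal{CN}(0,\Gamma)$. Put
\[
I_0(\Gamma)=\tfrac1nI(X^n;Y_\Gamma^n),\qquad I_W(\Gamma)=\tfrac1nI(X^n;Y_\Gamma^n|W_1),
\]
and $J=I_0-I_W=\frac1nI(W_1;Y^n_\Gamma)$. We use the matrix I-MMSE relation \cite{PV,RPD}. It states that $dI_0=\tr(E_0\,d\Gamma)$ and $dI_W=\tr(E_W\,d\Gamma)$, where $E_0$ and $E_W$ are the time-averaged MMSE matrices of $X_i$ given $Y_\Gamma^n$ and given $(Y_\Gamma^n,W_1)$. For a Gaussian input with covariance $S$, the corresponding quantities are $L_S(\Gamma)=\log\det(I+S\Gamma)$ and the linear MMSE matrix $E_S$.

To $A\in\mathcal A$ we associate $\Gamma=A(I-KA)^{-1}\succeq0$. With $H=I+K\Gamma$, we have
\[
A=\Gamma H^{-1},\qquad d\Gamma=H^*(dA)H .
\]
Hence $A\preceq A'$ implies $\Gamma\preceq\Gamma'$. The matrices $A_1$ and $A_2$ correspond to $t^*t$ and $s^*s$, that is, to receivers equivalent to $Y_1$ and $Y_2$. From now on, we regard all the above quantities as functions of $A$.

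\emph{The code defines a member of $\mathcal F$.} Let
\[
F(A)=I_W(A)-L_K(A)-(S-K)_{kk}A_{kk}.
\]
Since $E_K=H^{-1}K$, its gradient is
\[
\Psi=HE_WH^*-K-K\Gamma K-[0,0,(S-K)_{kk}].
\]
The first row of $H$ is $(1,0)$, so $\Psi_{uu}=(E_W)_{uu}\ge0$.

For the other properties, let
\[
V_i=X_i-KN_{\Gamma,i}=HX_i-KY_{\Gamma,i},
\]
and let $\mu_i=E[V_i|Y^n_\Gamma,W_1]$ and $M=\frac1n\sum_iE[\mu_i\mu_i^*]$. The time-averaged second moment of $V_i$ is $S+K\Gamma K$, and that of $V_i-\mu_i$ is $HE_WH^*$. Therefore
\[
\Psi=S-K-M-[0,0,(S-K)_{kk}],
\]
and $\Psi_{kk}=-M_{kk}\le0$.

Now let $\Gamma'=\Gamma+B$ with $B\succeq0$, and realize $Y_{\Gamma'}$ as $Y_\Gamma+Y_B$ with independent noises. The sum is a sufficient statistic for $X^n$, so the quantities for $\Gamma'$ satisfy $\mu_i'=E[V_i'|Y^n_\Gamma,Y^n_B,W_1]$. Since $V_i'=V_i-KN_{B,i}$, we get $E[\mu_i'|Y_\Gamma^n,W_1]=\mu_i$. Hence $M\preceq M'$, and $F\in\mathcal F$.

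\emph{Rate bounds.} We omit terms that vanish with the error probability. Fano's inequality gives
\begin{align}
R_1&\le J(A_1),\qquad R_2\le I_W(A_2),\label{f1}\\
R_1+R_2&\le I_0(A_2).\label{f2}
\end{align}
For \eqref{f2}, note that given $W_2$, the output $Y_1$ is a degraded version of $Y_2$ because $b>1$. Thus $nR_1\le I(W_1;Y_2^n|W_2)$, and we add $nR_2\le I(W_2;Y_2^n)$.

Let $Y_G$ be the output of receiver $A_G$, and let $g$ be the $(1,1)$ entry of its matrix $\Gamma$ in the original coordinates. Since $W_1$ is independent of $X_2^n$,
\[
J(A_G)\le\tfrac1nI(X^n;Y_G^n|X_2^n)\le\log(1+gP').
\]
Also $J(A_*)\le J(\tilde A)$ by data processing. Therefore
\begin{equation}\label{f3}
R_1\le J(A_1)-J(A_*)+J(\tilde A)-J(A_G)+\log(1+gP').
\end{equation}

For $A\preceq A'$, the I-MMSE relation and $E_0\preceq E_S$ give
\[
I_0(A')-I_0(A)\le L_S(A')-L_S(A).
\]
The right side is concave in $S$, because $\tr(BE_S)$ is a minimum of affine functions of $S$ when $B\succeq0$. We add \eqref{f3}, the sum of the two bounds in \eqref{f1}, and \eqref{f2}, with weights $\lambda_1,\lambda_2,\lambda_3$. This bounds the left side of \eqref{line} by $\Phi(S)+\Delta[I_W]$, where
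\begin{align*}
\Phi(S)={}&\lambda_1\{L_S(A_1)-L_S(A_*)+L_S(\tilde A)-L_S(A_G)\\
&\quad+\log(1+gP')\}+\lambda_2L_S(A_1)+\lambda_3L_S(A_2)
\end{align*}
is concave. Since $\Delta[F]\le0$, this is at most the concave function
\[
\Theta(S)=\Phi(S)+\Delta[L_K]+\alpha'(S-K)_{kk},
\]
where, with $p=(A_G)_{kk}$,
\[
\alpha'=\lambda_2(\rho^2-\theta_1^2)-\lambda_1(\theta_1^2+\kappa-p).
\]

\emph{Maximization over $S$.} Let $S=S^\circ+B$, where $B$ has zero diagonal in the original coordinates. We expand $\Theta$ to first order in $B$. The identity
\[
(L_S-L_K)(A)=\log\det(I+(S-K)A)
\]
shows that
\begin{equation}\label{e1}
(L_S-L_K)(\tilde A)-(L_S-L_K)(A_*)=\kappa B_{kk}+O(\|B\|^2).
\end{equation}
Next, $L_S(A_G)-\log(1+gP')$ is the value of $I(X_2;Y_G)$ for a Gaussian input. It equals
\[
\log(1+T|\theta_0|^2)-\log(\mathsf eE_S\mathsf e^*),
\]
where $E_S=(S^{-1}+\Gamma)^{-1}$ is taken at $A_G$. Because $(A_G)_{ku}=\theta_0$, the second row of $(S^\circ)^{-1}+\Gamma$ is $\mathsf e/(1-p)$. Thus $\mathsf eE_{S^\circ}=(0,1-p)$ and
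\[
\mathsf eE_S\mathsf e^*=(1-p)+(1-p)^2B_{kk}+O(\|B\|^2).
\]
As $L_K(A_G)=-\log(1-p)$, we obtain
\begin{multline}\label{e2}
\log(1+gP')-(L_S-L_K)(A_G)\\
=-\log(1+T|\theta_0|^2)+(1-p)B_{kk}+O(\|B\|^2).
\end{multline}

By \eqref{rT}, \eqref{e1} and \eqref{e2}, $\Theta(S^\circ)=\lambda_1r+\lambda_2\Sigma_A+\lambda_3\Sigma_B$. This is the right side of \eqref{line}. Since $\alpha'+\lambda_1(\kappa+1-p)=\alpha$, the first-order term is
\[
\alpha B_{kk}+\Lambda\,tBt^*/\sigma_1+\lambda_3\,sBs^*/\sigma_2=\tr(DB),
\]
where $\sigma_1,\sigma_2$ are evaluated at $S^\circ$. It vanishes by Lemma~\ref{kkt}(d). Concavity gives $\Theta(S)\le\Theta(S^\circ)$, which proves \eqref{line}.

Finally, $\lambda_2+\lambda_3>0$, since otherwise \eqref{line} would exclude the achievable rate $R_1=\log(1+P_1)$. Hence $(R,R_2)\in\Cc$ implies $R_2\le\Sigma(R)-R$, and such pairs lie in $\Rg$. \hfill$\blacksquare$

\section*{Appendix C: Proof of Lemma~\ref{cert}}

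If $\lambda_2=0$, then $\theta_0=\theta_1$, and we take $A_*=\tilde A=A_G=A_1$. Suppose now that $\lambda_2>0$. Fix $F\in\mathcal F$ and write $B\bullet\Psi=\tr(B\Psi)$. We use three consequences of \eqref{class}.
\begin{itemize}
\item[(P1)] If $B=A'-A\succeq0$, then
\[
B\bullet\Psi(A')\le F(A')-F(A)\le B\bullet\Psi(A).
\]
\item[(P2)] Both $F(B)$ and $B\bullet\Psi(A)$ are nondecreasing in $B_{uu}$ and nonincreasing in $B_{kk}$.
\item[(P3)] Let $A\in\mathcal A$ and $B\succeq0$, with $A_{ku}+\ell B_{ku}=y$ and $0<\ell B_{kk}\le\rho^2-A_{kk}$. Then
\[
F(A_2)-F(A)\le\ell\,B\bullet\Psi(A).
\]
\end{itemize}
To see (P3), raise the $kk$ entry of $\ell B$ to $\rho^2-A_{kk}$ and call the result $B'$. Then $A+B'\succeq0$ agrees with $A_2$ except in the $uu$ entry. That entry is at least as large as in $A_2$, because $A_2$ is singular and $\rho>0$. Now apply (P2), (P1) and (P2) in turn.

\emph{Part (a).} Note that $\theta_1\le h\le\rho$. Take $A_*=A_1$ and
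\[
\tilde A=[1,\theta_1,h^2],\qquad A_G=[\,|\theta_0|/h,\ \theta_0,\ h|\theta_0|\,].
\]
Then $B=\tilde A-A_G=[\,|d|/h,\ d,\ h|d|\,]\succeq0$, so the triple is admissible. By (P2), (P3) and (P1),
\begin{align*}
F(A_2)-F(A_1)&\le F(A_2)-F(\tilde A)\le\ell\,B\bullet\Psi(\tilde A)\\
&\le\ell\{F(\tilde A)-F(A_G)\}.
\end{align*}
This is $\Delta[F]\le0$.

\emph{Part (b).} Put $\epsilon=|\theta_0|$. Since $|z|\ge1$, condition $(\mathrm M_C)$ gives
\begin{equation}\label{Mc}
|y|\ge\rho\ge C\epsilon,\qquad (1+\ell)\rho^2\ge|y|^2+C\ell\epsilon|y| .
\end{equation}
If $d=0$, then $y=\theta_0=\theta_1$, and \eqref{Mc} forces $\rho=\theta_1=0$. This contradicts $\delta\ne0$, so $d\neq0$. From $(1+\ell)d=y-\theta_0$ we get
\begin{align*}
(1+\ell)h(h+\ell|d|)&\le(|y|+(2+\ell)\epsilon)(|y|+2\epsilon)\\
&\le|y|^2+\Big(4+\ell+\frac{4+2\ell}{C}\Big)\epsilon|y| .
\end{align*}
The last bracket is at most $C\ell$ when $\ell\ge4/(C-2)$. Then part (a) applies. If $\epsilon=0$, it applies for every $\ell$.

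\emph{Part (c).} By the above, we may assume that $\epsilon>0$ and $\ell<1/11$. Then $(1+\ell)\theta_1\ge|y|-\ell\epsilon\ge(46-\ell)\epsilon$, so
\[
N:=\theta_1/\epsilon\ge42 .
\]
Substituting $|y|\ge(1+\ell)\theta_1-\ell\epsilon$ in \eqref{Mc} gives
\begin{equation}\label{eta}
\frac{\rho^2-\theta_1^2}{\ell}\ge\theta_1^2+44\epsilon\theta_1-45\ell\epsilon^2\ge\epsilon\theta_1(N+41).
\end{equation}

We rescale by writing
\[
\sq{x_1,x_2,x_3}=[\epsilon x_1/\theta_1,\ \epsilon x_2,\ \epsilon\theta_1x_3].
\]
For $x_1,x_3\ge0$, this matrix is positive semidefinite exactly when $x_1x_3\ge|x_2|^2$. Put $\mathbf J=\sq{1,1,1}$ and $\omega=\theta_0/\epsilon$, so that $A_1=N\mathbf J$ and $|\omega|=1$. Write $F_q$ and $\Psi_q$ for the values at $q\mathbf J$. Take
\[
A_*=3\mathbf J,\quad \tilde A=\sq{3,3,9},\quad A_G=\sq{\tfrac13,\omega,3},
\]
and the further receiver $A'=\sq{54,39+\omega,36}$. All of these lie in $\mathcal A$. The following matrices are positive semidefinite:
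\begin{align*}
B_1&=\tilde A-A_G=\sq{\tfrac83,3-\omega,6} &&(16\ge4^2),\\
B_2&=A'-\tilde A=\sq{51,36+\omega,27} &&(1377\ge37^2),\\
B_3&=A'-34\mathbf J=\sq{20,5+\omega,2} &&(40\ge6^2),\\
B_4&=\sq{11,26-\omega,67} &&(737\ge27^2).
\end{align*}
In particular, the triple is admissible.

We have $A'+B_1=\sq{\tfrac{170}{3},42,42}$. By (P1), (P2) and $\tilde A\preceq A'$,
\begin{align*}
F(\tilde A)-F(A_G)&\ge B_1\bullet\Psi(\tilde A)\ge B_1\bullet\Psi(A')\\
&\ge F(A'+B_1)-F(A')\\
&\ge F_{42}-F_{34}-B_3\bullet\Psi_{34}.
\end{align*}
By (P1) and $N\ge42$,
\[
F_N-F_3+F_{42}-F_{34}\ge(N-26)\,\mathbf J\bullet\Psi_N+31\,\mathbf J\bullet\Psi_{34}.
\]
Since $31\mathbf J-B_3=\sq{11,26-\omega,29}$, property (P2) gives
\[
(31\mathbf J-B_3)\bullet\Psi_{34}\ge B_4\bullet\Psi_{34}\ge B_4\bullet\Psi_N .
\]
Together, the last three displays yield
\[
F(A_1)-F(A_*)+F(\tilde A)-F(A_G)\ge B\bullet\Psi(A_1),
\]
where
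\[
B=(N-26)\mathbf J+B_4=\sq{N-15,\,N-\omega,\,N+41}\succeq0 .
\]
Here $B_{ku}=d$, and \eqref{eta} says that $\ell B_{kk}\le\rho^2-\theta_1^2$. By (P3), $F(A_2)-F(A_1)\le\ell\,B\bullet\Psi(A_1)$. Hence $\Delta[F]\le0$. \hfill$\blacksquare$

\section*{Appendix D: Proof of Theorem~\ref{neg}}

It suffices to treat rates $R_1=R$ in the open interval $(0,\log(1+P_1))$. The endpoints follow because $\Rg$ is closed and $\Cc$ is convex and closed under lowering rates. By Theorem~\ref{ob} and Lemma~\ref{cert}, we may assume that $\lambda_2>0$.

\emph{Relations valid for all gains.} In normal coordinates, let $v_0=(1,-\theta_0)^T$ and $v_1=(-\theta_1,1)^T$. Since $\mathsf ev_0=\mathsf tv_1=0$, in the original coordinates they equal $\beta_0(1,0)^T$ and $\beta_1(-a,1)^T$ for some nonzero $\beta_0,\beta_1$. It follows that
\begin{equation}\label{b}
b=\frac{sv_0}{tv_0},\qquad
\frac{\beta_1c}{\beta_0b}=\frac{sv_1}{sv_0}=\frac{\delta}{z-\rho\theta_0}.
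\end{equation}
As $D$ is diagonal in the original coordinates,
\[
v_0^*Dv_1=-a(\beta_1/\beta_0)\,v_0^*Dv_0 .
\]
By Lemma~\ref{kkt}(d), we have $v_0^*Dv_0=L_1+L_3$ and $v_0^*Dv_1=-\alpha\bar\theta_0+L_3\,sv_1/sv_0$, where
\[
L_1=\alpha|\theta_0|^2+\frac{\Lambda|1-\theta_0\theta_1|^2}{1+T},\qquad
L_3=\frac{\lambda_3|sv_0|^2}{\sigma_2}.
\]
Combining these with \eqref{b} gives
\begin{equation}\label{id}
c\,\alpha\,\bar\theta_0\,(z-\rho\theta_0)=\delta\,(abL_1+L_3).
\end{equation}
By \eqref{rT}, both $|\theta_0|^2$ and $1/(1+T)$ are at most $e^{-R}$, and their sum is $e^{-R}+|\theta_0|^2/(1+T)$. Lemma~\ref{kkt}(c) then gives
\begin{equation}\label{L1}
\frac{L_1}{\alpha}\le|\theta_0|^2+\frac{1+\ell}{\ell(1+T)}\le\frac{1+\ell}{\ell}\,e^{-R}(1+e^{-R}).
\end{equation}
Finally, Lemma~\ref{kkt}(b) gives
\[
(1+\ell)\delta=\rho(1+\ell-|z|^2)-\ell\bar\theta_0z .
\]
The first term is nonnegative by Lemma~\ref{kkt}(e). Hence
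\begin{equation}\label{toM}
(1+\ell)|\delta|\ge(C+1)\ell|\theta_0z|\quad\Longrightarrow\quad(\mathrm M_C).
\end{equation}

\emph{Signs for $a<0$.} Now $c=1+|ab|$, and all parameters are real by Lemma~\ref{kkt}(f). Since $k_1k_2>0$, we have $k_2/(sk)>0$, and in particular $\rho>0$. From $s-bt=ce$ and \eqref{b},
\begin{equation}\label{sg}
\frac{ck_2}{sk}=\frac{\delta}{\rho(1-\theta_0\theta_1)},\qquad
\frac{su}{b\,tu}=\frac{z(1-\theta_0\theta_1)}{z-\rho\theta_0}.
\end{equation}
The first identity shows that $\delta>0$. We distinguish two cases.

\emph{Case 1: $\theta_0z\ge0$.} As $(1+\ell)\theta_1=\rho z+\ell\theta_0\ge0$, we must have $z\ge1$ and $\theta_0\ge0$. Then $y\ge\rho>\theta_1$, so $d>0$ and $h=\theta_1$. Moreover,
\[
\rho^2-h(h+\ell d)=\rho^2-\theta_1y=\rho\delta>0 .
\]
Lemma~\ref{cert}(a) gives a certificate, whatever the value of $R$.

\emph{Case 2: $\theta_0z<0$.} The left side of \eqref{id} is negative and $L_3\ge0$, so
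\begin{equation}\label{c2}
c\,\alpha|\theta_0|(|z|+\rho|\theta_0|)\le|ab|\,\delta L_1 .
\end{equation}
Suppose that $R$ satisfies \eqref{negthr}, that is, $ce^R/|ab|>47$.

If $z>0$, then $\delta\le\rho$, so $|ab|\delta\theta_0^2\le c\rho\theta_0^2$. The first bound in \eqref{L1} then turns \eqref{c2} into
\[
(1+\ell)\delta\ge\frac{c(1+T)}{|ab|}\,\ell|\theta_0z|\ge47\ell|\theta_0z| .
\]
By \eqref{toM}, Lemma~\ref{cert}(c) applies.

If $z<0$, then \eqref{c2} and the second bound in \eqref{L1} give $(1+\ell)\delta\ge23\ell|\theta_0z|$. Thus $(\mathrm M_{22})$ holds, and $|y|\ge22\theta_0$ by \eqref{Mc}. Since $\ell\theta_0-|y|=(1+\ell)\theta_1\ge0$, we get $\ell\ge22$. Lemma~\ref{cert}(b) applies.

This proves the statement about \eqref{negthr}. It also proves (iii), under which the threshold is not positive.

\emph{Excluding Case 2.} In Case 2, the second ratio in \eqref{sg} is positive and equals $1+\theta_0\delta/(z-\rho\theta_0)<1$. Hence $|su|<b|tu|$. The inequality $|z|\ge1$ is equivalent to $|su|^2/\sigma_2\ge|tu|^2/\sigma_1$. Thus the maximizer has $\sigma_2<b^2\sigma_1$.

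For real $S$, put $\eta=S_{12}/P_2+a$. Then $\sigma_1=1+P'+\eta^2P_2$ and
\begin{equation}\label{diff}
\sigma_2-b^2\sigma_1=c^2P_2-(b^2-1)+2bc\,\eta P_2 .
\end{equation}
Both \eqref{diff} and $\Sigma_B$ increase with $\eta$. Consider the comparison point with $u=(\sqrt{P'},0)^T$ and
\[
\eta P_2=\max\Big\{0,\ \frac{b^2-1-c^2P_2}{2bc}\Big\},
\]
provided that $P'>0$. It has $\sigma_2\ge b^2\sigma_1$ and $su=b\,tu$, so $\Sigma_A\ge\Sigma_B$. Its rate is
\[
r_1=\log\frac{\sigma_1}{1+\eta^2P_2}.
\]
If $R\le r_1$, this point is feasible for \eqref{prog}. The maximizer then has $\Sigma_B$ at least as large, and so has $\sigma_2\ge b^2\sigma_1$. Therefore Case 2 cannot occur when $R\le r_1$.

\emph{Proof of (ii).} At the comparison point, $\eta^2P_2\le b^2/(4c^2P_2)$ and $2|a|\eta P_2\le|ab|/c<1$. Hence
\[
\sigma_1=1+P_1-a^2P_2-2|a|\eta P_2\ge P_1-a^2P_2 .
\]
Condition (ii) gives $r_1\ge\log47$, and in particular $P'>0$. So every $R$ either satisfies $R\le r_1$ or satisfies \eqref{negthr}.

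\emph{Proof of (i).} Condition (i) is equivalent to
\begin{equation}\label{i}
c^2P_2\ge(b^2-1)(1+a^2P_2).
\end{equation}
The comparison point therefore has $\eta=0$, and it covers all $R$ with $e^R\le1+P_1-a^2P_2$.

For a larger $R$, choose $S_{12}\ge0$ so that $\log(1+P')=R$. Then $a\le\eta<0$, so $\sigma_1\le(1+P')(1+a^2P_2)$, and \eqref{i} implies \eqref{pdc}. Costa's coefficient thus achieves $R_1=R$ and $R_1+R_2=\log\sigma_2$. This is optimal, because every achievable pair satisfies $R_1\le\log(1+P')$ and $R_1+R_2\le\log\sigma_2$ for some $S$ \cite[Cor.~1]{MGKS}, \cite{RTD2}. \hfill$\blacksquare$

\section*{Appendix E: Proof of Theorem~\ref{cplx}}

Let $R_0<R<\log(1+P_1)$. As in Appendix D, we may assume that $\lambda_2>0$, and it suffices to prove $(\mathrm M_{46})$. Put $\epsilon=|\theta_0|$, so that $\epsilon^2\le e^{-R}<1/2300$. If $\epsilon=0$, the condition follows from Lemma~\ref{kkt}(e). Assume that $\epsilon>0$.

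Suppose first that $\lambda_3=0$. Then $ab\neq0$ by \eqref{id}. Since $|z-\rho\theta_0|\ge|z|(1-\epsilon)$, relations \eqref{id} and \eqref{L1} give
\[
\frac{(1+\ell)|\delta|}{\ell|\theta_0z|}\ge\frac{|c|e^R}{|ab|}\cdot\frac{1-\epsilon}{1+e^{-R}}\ge50\cdot0.97>47 .
\]
Now apply \eqref{toM}.

Suppose next that $\lambda_3>0$. Then $|z|=1$, and $(\mathrm M_{46})$ reads $\rho\ge46\epsilon$. Assume that this fails. By Lemma~\ref{kkt}(b), $\theta_1\le\max(\rho,\epsilon)<46\epsilon$. With $x=46\epsilon^2$, the first identity in \eqref{b} gives
\begin{align*}
\frac1{b^2}&=\frac{(1-\rho^2)|1-\theta_0\theta_1|^2}{(1-\theta_1^2)|z-\rho\theta_0|^2}
\ge(1-\rho^2)\Big(\frac{1-x}{1+x}\Big)^2\\
&\ge1-\rho^2-4x>1-2300\,\epsilon^2 .
\end{align*}
Thus $\epsilon^2>(b^2-1)/(2300\,b^2)\ge e^{-R_0}$, which contradicts $\epsilon^2\le e^{-R}$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{DMT} N. Devroye, P. Mitran and V. Tarokh, ``Achievable rates in cognitive radio channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, 2006.
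\bibitem{WVA} W. Wu, S. Vishwanath and A. Arapostathis, ``Capacity of a class of cognitive radio channels: Interference channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~11, 2007.
\bibitem{JV} A. Jovi\v ci\'c and P. Viswanath, ``Cognitive radio: An information-theoretic perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.
\bibitem{MGKS} I. Mari\'c, A. Goldsmith, G. Kramer and S. Shamai (Shitz), ``On the capacity of interference channels with one cooperating transmitter,'' arXiv:0710.3375, 2007.
\bibitem{MYK} I. Mari\'c, R. D. Yates and G. Kramer, ``Capacity of interference channels with partial transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.
\bibitem{RTD1} S. Rini, D. Tuninetti and N. Devroye, ``New results on the capacity of the Gaussian cognitive interference channel,'' in \emph{Proc. Allerton Conf.}, 2010, arXiv:1007.1243.
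\bibitem{RTD2} S. Rini, D. Tuninetti and N. Devroye, ``Inner and outer bounds for the Gaussian cognitive interference channel and new capacity results,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012, arXiv:1010.5806.
\bibitem{RKG} S. Rini, E. Kurniawan and A. Goldsmith, ``Primary rate-splitting achieves capacity for the Gaussian cognitive interference channel,'' arXiv:1204.2083, 2012.
\bibitem{JMGSC} J. Jiang, I. Mari\'c, A. Goldsmith, S. Shamai (Shitz) and S. Cui, ``On the capacity of a class of cognitive Z-interference channels,'' arXiv:1007.1811, 2010.
\bibitem{VV} M. Vaezi and M. Vu, ``Superposition coding-based bounds and capacity for the cognitive Z-interference channels,'' arXiv:1101.1920, 2011.
\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.
\bibitem{LMCGS} N. Liu, I. Mari\'c, Y. Cheng, A. Goldsmith and S. Shamai (Shitz), ``Capacity bounds and exact results for the cognitive Z-interference channel,'' arXiv:1112.2483, 2011.
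\bibitem{GN} A. Gohari and C. Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.
\bibitem{WSS} H. Weingarten, Y. Steinberg and S. Shamai (Shitz), ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~9, 2006.
\bibitem{GSV} D. Guo, S. Shamai (Shitz) and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.
\bibitem{PV} D. P. Palomar and S. Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, 2006.
\bibitem{RPD} G. Reeves, H. D. Pfister and A. Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.
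\bibitem{BPPS} R. Bustin, M. Payar\'o, D. P. Palomar and S. Shamai (Shitz), ``On MMSE properties and I-MMSE implications in parallel MIMO Gaussian channels,'' arXiv:1203.5638, 2012.
\end{thebibliography}

\end{document}
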